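\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\rot}{\mathbf r(\lambda)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Energy growth of internal waves]{Energy growth of internal waves in 2D domains with non-Diophantine classical dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Periodically forced internal waves in a 2D aquarium are known to have bounded energy when the classical dynamics has Diophantine rotation number. We prove that this condition is also necessary, and we find the optimal growth rates when it fails. For a generic smooth forcing, the energy grows at least linearly if the rotation number is rational. It grows faster than linearly, along a sequence of times, if the rotation number is Liouville. Strictly convex domains with Liouville rotation number realize all rates between linear and quadratic. In the Diophantine case we determine the exact Sobolev regularity of the forcing that guarantees bounded energy.
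\end{abstract}

\maketitle

\section{Introduction}

A fluid whose density increases with depth supports small oscillations about its rest state, called internal waves. In a two-dimensional aquarium with constant buoyancy frequency, their stream function solves the Poincar\'e problem
\begin{equation}\label{eq:pde}
(\partial_t^2\Delta+\partial_{x_2}^2)u=f(x)\cos\lambda t,\qquad u|_{t=0}=\partial_tu|_{t=0}=0,\qquad u|_{\partial\Omega}=0 .
\end{equation}
Here $\Omega\subset\R^2$ is a bounded, simply connected domain with smooth boundary, $\lambda\in(0,1)$ is the forcing frequency, and $f$ is a real forcing profile. We study the largest kinetic energy reached up to time $T$,
\[
E_f(T):=\sup_{0\le t\le T}\|\nabla u(t)\|^2_{L^2(\Omega)} .
\]

Let $\Delta_\Omega$ be the Dirichlet Laplacian, and give $H^{-1}(\Omega)$ the norm $\|\nabla\Delta_\Omega^{-1}w\|_{L^2}$. On this space $P:=\partial_{x_2}^2\Delta_\Omega^{-1}$ is self-adjoint with spectrum $[0,1]$, see \cite{Ral}. The function $w=\Delta u$ solves $(\partial_t^2+P)w=f\cos\lambda t$, so
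\begin{equation}\label{eq:sol}
w(t)=\frac{\cos(t\sqrt P)-\cos(t\lambda)}{\lambda^2-P}\,f .
\end{equation}
The growth of $E_f$ is therefore decided by the spectral measure $\mu_f$ of $P$ on the intervals $\mathcal I_\epsilon:=[\lambda^2-\epsilon,\lambda^2+\epsilon]$. One always has $E_f(T)=O(T^2)$, and $E_f(T)=o(T^2)$ unless $\lambda^2$ is an eigenvalue.

When $\Omega$ is $\lambda$-simple (Definition \ref{def:simple}), the classical dynamics is a diffeomorphism $b$ of $\partial\Omega$, the chess billiard map. Let $\rot$ be its rotation number. The main theorem of Colin de Verdi\`ere and Li \cite{CL} says that $\lambda^2$ is not an eigenvalue if $\rot$ is irrational, and that for smooth $f$
\begin{equation}\label{eq:known}
\rot\text{ Diophantine}\quad\Longrightarrow\quad E_f(T)=O(1)\ \text{ and }\ \mu_f(\mathcal I_\epsilon)=O(\epsilon^N)\text{ for all }N .
\end{equation}
The implication \eqref{eq:known} was first obtained by Li \cite{Li}. For the square, \cite[Figure 2]{CL} gives numerical evidence that the arithmetic hypothesis matters.

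Our main result covers all the remaining rotation numbers. Let $X$ be either $C^\infty(\overline\Omega;\R)$ or its subspace of functions supported in a fixed closed disk $B\subset\Omega$, which may be arbitrarily small. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of the Fr\'echet space $X$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be $\lambda$-simple.
\begin{enumerate}[label=(\alph*)]
\item If $\rot$ is rational, then for all $f$ in an open dense subset of $X$,
\[
\liminf_{T\to\infty}\frac{E_f(T)}{T}>0,\qquad \limsup_{\epsilon\to0}\frac{\mu_f(\mathcal I_\epsilon)}{\epsilon}>0 .
\]
\item If $\rot$ is Liouville, then for generic $f\in X$,
\[
\limsup_{T\to\infty}\frac{E_f(T)}{T}=\infty,\qquad \limsup_{\epsilon\to0}\frac{\mu_f(\mathcal I_\epsilon)}{\epsilon}=\infty .
\]
\item Each of the following statements, required for all $f\in X$, is equivalent to $\rot$ being Diophantine:
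\[
E_f(T)=O(1);\quad E_f(T)=o(T);\quad \mu_f(\mathcal I_\epsilon)=O(\epsilon^N)\ \text{for all }N;\quad \mu_f(\mathcal I_\epsilon)=o(\epsilon).
\]
\end{enumerate}
\end{theorem}

Part (a) needs no hyperbolicity of the periodic orbits, and part (b) needs no regularity of the conjugacy between $b$ and a rotation. The upper limit of $E_f(T)/T$ in (b) cannot be replaced by a limit, see Proposition \ref{prop:inter}.

It is remarked in \cite{CL} that in the Diophantine case a large finite number of derivatives of $f$ suffices for bounded energy. We find the exact number.

\begin{theorem}\label{thm:reg}
Let $\Omega$ be $\lambda$-simple and $s\ge0$. Then $E_f$ is bounded for every $f\in H^s(\Omega)$ if and only if there is $c>0$ such that
\begin{equation}\label{eq:DCs}
|\rot-p/q|\ge c\,q^{-1-s}\qquad\text{for all }p\in\Z,\ q\in\N .
\end{equation}
\end{theorem}

For example, $f\in H^1(\Omega)$ suffices exactly when $\rot$ is of bounded type. Our last result shows that the rates in Theorem \ref{thm:main} are optimal.

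\begin{theorem}\label{thm:examples}
Let $\lambda\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item There is a smooth strictly convex domain with $\rot$ rational such that $E_f(T)\le CT\|f\|_{L^2}^2$ for all $f\in L^2(\Omega)$ and $T\ge1$.
\item Let $\Phi:[1,\infty)\to[1,\infty)$ be continuous, with $\Phi(T)\nearrow\infty$ and $\Phi(T)/T\searrow0$. Let $\Phi_1>0$ satisfy $\Phi_1=o(\Phi)$. There is a smooth strictly convex domain with $\rot$ Liouville such that
\[
E_f(T)\le C\,T\Phi(T)\|f\|^2_{L^2}\qquad\text{for all }f\in L^2(\Omega),\ T\ge1,
\]
while $\limsup_{T\to\infty}E_f(T)/(T\Phi_1(T))=\infty$ for generic $f\in C^\infty(\overline\Omega)$.
\end{enumerate}
\end{theorem}

Both $\Phi(T)$ and $T/\Phi(T)$ may tend to infinity arbitrarily slowly. So in the Liouville case neither the lower bound of Theorem \ref{thm:main}(b) nor the upper bound $o(T^2)$ can be improved. It also follows that, over all $\lambda$-simple domains, the growth exponent
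\[
\sup_{f\in C^\infty(\overline\Omega)}\ \limsup_{T\to\infty}\frac{\log(1+E_f(T))}{\log T}
\]
takes exactly the values in $\{0\}\cup[1,2]$. The rotation number in Theorem \ref{thm:examples}(b) is produced by the construction. We do not determine which rates occur for a Liouville number given in advance.

All three theorems come from a two-sided estimate of $E_f(T)$ by a variational problem on $\partial\Omega$, Proposition \ref{prop:red}.

\subsection{Related works}
The link between the Dirichlet problem for the wave equation and circle maps goes back to John \cite{John} and Arnold \cite{Arn}. It is the basis of the proof of \eqref{eq:known} in \cite{CL}, and we also start from it. Fokin wrote on the solvability of this Dirichlet problem \cite{Fok83} and on the existence of singular spectrum for Sobolev's problem \cite{Fok93}. We have not been able to consult these two notes and do not use them.

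Linear growth of the energy in the presence of hyperbolic attractors was found by Colin de Verdi\`ere and Saint-Raymond \cite{CS,CdV} for $0$-th order pseudodifferential operators on closed surfaces. Dyatlov, Wang and Zworski \cite{DWZ} described the solutions of \eqref{eq:pde} when $b$ is Morse--Smale, and J\'ez\'equel and Wang \cite{JW} studied that case at low viscosity. Theorem \ref{thm:main} shows that the linear rate associated with attractors is the smallest possible one outside the Diophantine case.

On the dynamical side, the closest result is due to Avila and Kocsard \cite{AvK}: the smooth coboundaries of a minimal circle diffeomorphism form a closed space exactly when the rotation number is Diophantine. That statement concerns the $C^\infty$ topology and gives no rates. Our input for Theorem \ref{thm:main}(b) is an inequality of Yoccoz \cite{Yoc}. Theorem \ref{thm:examples} is proved by successive approximations in the spirit of Anosov and Katok \cite{AnK}. Limits of circle maps with parabolic periodic orbits were used by Watanabe \cite{Wat} to obtain nearly quadratic growth of derivatives.

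\section{Preliminaries}

All functions are real. We write $a\lesssim a'$ for $a\le Ca'$, and $a\asymp a'$ when both $a\lesssim a'$ and $a'\lesssim a$. Unless stated otherwise, constants depend only on $\Omega$, $\lambda$, $B$ and a parametrization of $\partial\Omega$. A norm $\|\cdot\|$ without subscript is the $L^2$ norm of a function of one variable.

\subsection{Geometric assumptions}
In the coordinates $y_\pm:=\frac12\big(\pm x_1/\lambda+x_2/\sqrt{1-\lambda^2}\big)$, with $\partial_\pm:=\partial_{y_\pm}$, we have
\[
P(\lambda):=(P-\lambda^2)\Delta=(1-\lambda^2)\partial_{x_2}^2-\lambda^2\partial_{x_1}^2=\partial_+\partial_- .
\]

\begin{definition}[\cite{DWZ}]\label{def:simple}
The domain $\Omega$ is \emph{$\lambda$-simple} if each of $y_\pm|_{\partial\Omega}$ has exactly two critical points, both nondegenerate.
\end{definition}

We assume this from now on, and identify $\partial\Omega$ with $\Sone=\R/\Z$ through a smooth positively oriented parametrization $\mathbf x(\theta)$. Exchanging the two ends of each chord $\{y_\pm=\mathrm{const}\}$ defines smooth orientation-reversing involutions $\gamma^\pm$ of $\Sone$. The chess billiard map is $b:=\gamma^+\circ\gamma^-$. Note that $\gamma^+\circ b=b^{-1}\circ\gamma^+$.

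The functions $y_\pm'(\theta)$ and $y_\mp(\theta)-y_\mp(\gamma^\pm\theta)$ have the same two zeros, and these zeros are simple. Hence
\[
J_\pm(\theta):=\tfrac12\big|y_\pm'(\theta)\big(y_\mp(\theta)-y_\mp(\gamma^\pm\theta)\big)\big|
\]
is smooth and $J_\pm\asymp|y'_\pm|^2$. With $\mathbf x_\pm(\theta,r):=r\mathbf x(\theta)+(1-r)\mathbf x(\gamma^\pm\theta)$ and $dy=dy_+dy_-$, integration along chords gives
\begin{equation}\label{eq:chords}
\int_\Omega g\,dy=\int_{\Sone}J_\pm(\theta)\int_0^1g(\mathbf x_\pm(\theta,r))\,dr\,d\theta .
\end{equation}
A $\gamma^\pm$-invariant function $V$ on $\Sone$ is the boundary value of a unique function $v$ of $y_\pm$ alone, which we call its \emph{lift}. We have $P(\lambda)v=0$ and $\partial_\pm v=V'/y_\pm'$. By \eqref{eq:chords},
\begin{equation}\label{eq:lift}
\|v\|_{L^2(\Omega)}\lesssim\|V\|,\qquad\|\nabla v\|_{L^2(\Omega)}\lesssim\|V'\| .
\end{equation}

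\subsection{One-dimensional dynamics}
We refer to \cite[Chapter I]{MS} for the classical facts used here. A number $\alpha$ is \emph{Diophantine} if $|\alpha-p/q|\ge cq^{-2-\beta}$ for some $c,\beta>0$ and all $p\in\Z$, $q\in\N$. It is \emph{Liouville} if it is irrational and not Diophantine. If $\rot$ is irrational, then $b$ is minimal by Denjoy's theorem. If $\rot$ is Diophantine, then $b$ is smoothly conjugate to a rotation \cite{Her,Yoc}.

Suppose that $I$ is an arc and that $I,bI,\dots,b^{q-1}I$ are pairwise disjoint. Their lengths add up to at most $1$, so the chain rule gives the distortion bound
\begin{equation}\label{eq:dist}
(b^j)'\asymp|b^jI|/|I|\quad\text{on }I,\qquad 0\le j\le q,
\end{equation}
with constants depending only on $b$. The same holds for $b^{-1}$.

Let $\alpha=\rot$ be irrational, with convergents $p_n/q_n$, and put
\[
\beta_n:=|q_n\alpha-p_n|,\qquad M_n:=\max_\theta\dist(b^{q_n}\theta,\theta).
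\]
Then $\beta_n\le M_n\to0$. If $I$ is the short open arc between $\theta$ and $b^{q_{n-1}}\theta$, then the arcs $b^jI$, $0\le j<q_n$, are pairwise disjoint. We need the following estimate from \cite{Yoc}, in the form recalled in \cite{FK}.

\begin{proposition}[Yoccoz]\label{prop:yoccoz}
For a $C^\infty$ circle diffeomorphism with irrational rotation number and any $k\in\N$, there is $C$ such that for all large $n$,
\[
M_n\le M_{n-1}\,\frac{\beta_n/\beta_{n-1}+CM_{n-1}^k}{1-CM_{n-1}^{1/2}} .
\]
\end{proposition}

\begin{lemma}\label{lem:arcs}
Let $\rot$ be Liouville, let $\Gamma$ be an open arc, and let $k\in\N$. There are arbitrarily short open arcs $I\subset\Gamma$, and integers $q=q(I)\ge1$, such that $I,\dots,b^{q-1}I$ are pairwise disjoint and $b^q$ moves every point by at most $|I|^k$.
\end{lemma}

\begin{proof}
Since $\alpha$ is Liouville, $\beta_n\le\beta_{n-1}^{k+1}$ for infinitely many $n$. For these $n$ we have $\beta_n/\beta_{n-1}\le M_{n-1}^k$, so Proposition \ref{prop:yoccoz} gives $M_n\le C_kM_{n-1}^{k+1}$.

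Choose $\theta$ at which $M_{n-1}$ is attained. By minimality and compactness, some iterate $\theta'=b^i\theta$, with $i$ bounded independently of $n$, lies in the middle third of $\Gamma$. The arc $I$ between $\theta'$ and $b^{q_{n-1}}\theta'$ has length $\asymp M_{n-1}$. For large $n$ it lies in $\Gamma$ and $M_n\le|I|^k$. Take $q=q_n$.
\end{proof}

\section{Internal waves beyond the Diophantine setting}

\subsection{Reduction to the boundary}
Define
\[
\mathcal N_f(\epsilon):=\int\frac{d\mu_f(z)}{(z-\lambda^2)^2+\epsilon^2}.
\]
We apply the spectral theorem to $f$ and $\Delta v$, for $v\in H^1_0(\Omega)$. Pointwise minimization and the Cauchy--Schwarz inequality give, respectively,
\begin{gather}
\mathcal N_f(\epsilon)=\inf_{v\in H^1_0(\Omega)}\Big(\|\nabla v\|_{L^2}^2+\epsilon^{-2}\|f-P(\lambda)v\|^2_{H^{-1}}\Big),\label{eq:inf}\\
\Big|\int_\Omega fv\,dx\Big|\le\mathcal N_f(\epsilon)^{1/2}\big(\|P(\lambda)v\|_{H^{-1}}+\epsilon\|\nabla v\|_{L^2}\big).\label{eq:sup}
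\end{gather}

\begin{lemma}\label{lem:EN}
There is $T_0\ge1$ such that $E_f(T)\asymp\mathcal N_f(1/T)$ for all $f\in H^{-1}(\Omega)$ and $T\ge T_0$.
\end{lemma}

\begin{proof}
The multiplier in \eqref{eq:sol} is $O(\min(t,|z-\lambda^2|^{-1}))$. Hence $\|w(t)\|^2_{H^{-1}}\lesssim\mathcal N_f(1/t)$, which gives the upper bound.

The Laplace transform of $w$ is $\zeta(\zeta^2+\lambda^2)^{-1}(\zeta^2+P)^{-1}f$. Take $\zeta=\epsilon+i\lambda$ with $\epsilon\le1$. Then $|\zeta/(\zeta^2+\lambda^2)|\gtrsim1/\epsilon$ and $|\zeta^2+z|\le|z-\lambda^2|+3\epsilon$. Also $\mathcal N_f(1/t)\le(\epsilon t)^2\mathcal N_f(\epsilon)$ when $\epsilon t\ge1$. So for any $T_0\ge1$,
\[
\mathcal N_f(\epsilon)^{1/2}\lesssim\epsilon\int_0^\infty e^{-\epsilon t}\|w(t)\|_{H^{-1}}dt\lesssim E_f(T_0/\epsilon)^{1/2}+\mathcal N_f(\epsilon)^{1/2}\int_{T_0}^\infty re^{-r}dr .
\]
Fix $T_0$ so large that the last term can be absorbed. Then $\mathcal N_f(1/T)\le T_0^2\mathcal N_f(T_0/T)\lesssim E_f(T)$ for $T\ge T_0$.
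\end{proof}

The next lemma shows that a mismatch of boundary values costs only its $L^2$ norm.

\begin{lemma}\label{lem:ext}
Every $M\in H^1(\Sone)$ is the trace of a function $e_M\in H^1(\Omega)$ with
\[
\|e_M\|_{H^1(\Omega)}\lesssim\|M\|+\|M'\|,\qquad\|e_M\|_{L^2(\Omega)}+\|P(\lambda)e_M\|_{H^{-1}(\Omega)}\lesssim\|M\| .
\]
\end{lemma}

\begin{proof}
Near each point of $\partial\Omega$, one of $y_\pm$ is a coordinate on $\partial\Omega$. By a fixed partition of unity, we may assume that $M$ is supported in a compact part $\Gamma_0$ of an open arc $\Gamma_1$ on whose closure $y_+$, say, is a coordinate. Write $M=m(y_+)$ on $\Gamma_1$ and extend $m$ by zero. Choose $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $\Gamma_0$, with $\supp\chi\cap\partial\Omega\subset\Gamma_1$. Then $e_M:=\chi\,m(y_+)$ has trace $M$, and $P(\lambda)e_M=\partial_+\big((\partial_-\chi)\,m(y_+)\big)$. The estimates follow.
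\end{proof}

For a function $U$ on $\Sone$, let $u_\pm$ be the lift of $U_\pm:=\frac12(U+U\circ\gamma^\pm)$, and set
\[
\Lambda_f(U):=\int_\Omega f\,(u_+-u_-)\,dy,\qquad D(U):=\|U\circ\gamma^+-U\|+\|U\circ\gamma^--U\| .
\]
Both vanish on constants. Writing $\bar U$ for the mean of $U$, we have
\begin{equation}\label{eq:basic}
|\Lambda_f(U)|\lesssim\|f\|_{L^2}\|U-\bar U\|,\qquad\|U\circ b-U\|\lesssim D(U).
\end{equation}

\begin{proposition}\label{prop:red}
For $f\in L^2(\Omega)$ and $T\ge T_0$, put
\[
K_f(T):=\sup\left\{\frac{|\Lambda_f(U)|}{D(U)+T^{-1}\|U'\|}:\ U\in H^1(\Sone)\text{ nonconstant}\right\}.
\]
Then $E_f(T)^{1/2}+\|f\|_{L^2}\asymp K_f(T)+\|f\|_{L^2}$.
\end{proposition}

\begin{proof}
1. Put $\epsilon=1/T$. By Lemma \ref{lem:EN} we may replace $E_f(T)$ by $\mathcal N_f(\epsilon)$. Given $U$, let $M=U_+-U_-$ and $v=u_+-u_--e_M\in H^1_0(\Omega)$. By \eqref{eq:lift} and Lemma \ref{lem:ext},
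\[
\|P(\lambda)v\|_{H^{-1}}+\|e_M\|_{L^2}\lesssim D(U),\qquad\|\nabla v\|_{L^2}\lesssim\|U'\| .
\]
Now \eqref{eq:sup} gives $K_f(T)\lesssim\mathcal N_f(\epsilon)^{1/2}+\|f\|_{L^2}$.

\noindent 2. For fixed $T$, both $K_f(T)$ and $\mathcal N_f(\epsilon)^{1/2}$ are continuous seminorms in $f\in L^2$. So for the opposite inequality we may take $f\in C_c^\infty(\Omega)$, extended by zero. Let
\[
u_0:=\int_{-\infty}^{y_+}\!\int_{-\infty}^{y_-}f,\qquad U_0:=u_0|_{\partial\Omega}.
\]
Then $P(\lambda)u_0=f$. By the Cauchy--Schwarz inequality along chords,
\[
\|\nabla u_0\|_{L^2(\Omega)}+\big\|y_\pm'\,\partial_\pm u_0|_{\partial\Omega}\big\|\lesssim\|f\|_{L^2}.
\]
In particular $\|U_0'\|\lesssim\|f\|_{L^2}$. Stokes' formula gives, for $U\in H^1(\Sone)$,
\begin{equation}\label{eq:stokes}
\Lambda_f(U)=-\oint\big(U_+\partial_+u_0\,dy_++U_-\partial_-u_0\,dy_-\big)=\oint U_0\,dU+O\big(\|f\|_{L^2}D(U)\big).
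\end{equation}

\noindent 3. Let $\mathcal H_\pm\subset H^1(\Sone)$ be the subspace of $\gamma^\pm$-invariant functions, and let
\[
\mathcal K:=\min_{V_\pm\in\mathcal H_\pm}\Big(\|V_+'\|^2+\|V_-'\|^2+\epsilon^{-2}\|U_0-V_+-V_-\|^2\Big).
\]
The minimum is attained, since the quadratic part is coercive modulo the pairs of constants $(c,-c)$. Let $(V_+,V_-)$ be a minimizer with lifts $v_\pm$, and put $M=U_0-V_+-V_-$. Testing \eqref{eq:inf} with $v=u_0-v_+-v_--e_M$ gives
\begin{equation}\label{eq:NK}
\mathcal N_f(\epsilon)\lesssim\|f\|_{L^2}^2+\mathcal K .
\end{equation}

\noindent 4. With $W:=\epsilon^{-2}M$, the Euler--Lagrange equations are
\[
\int W\varphi\,d\theta=\int V_\pm'\varphi'\,d\theta\qquad\text{for all }\varphi\in\mathcal H_\pm .
\]
Taking $\varphi=1$ shows that $W=U'$ for some $U\in H^1(\Sone)$, and $\epsilon\|U'\|\le\mathcal K^{1/2}$. Taking $\varphi=V_\pm$ shows that $\mathcal K=\oint U_0\,dU$.

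The equations also say that $Z_\pm:=U+V_\pm'$ satisfies $\oint Z_\pm\,d\varphi=0$ for $\varphi\in\mathcal H_\pm$. Take $\varphi=\phi+\phi\circ\gamma^\pm$ with $\phi$ smooth. Since $\gamma^\pm$ reverses orientation, we get $\oint(Z_\pm-Z_\pm\circ\gamma^\pm)\,d\phi=0$. So $Z_\pm-Z_\pm\circ\gamma^\pm$ is constant. It is odd under $\gamma^\pm$, so it is zero. Therefore $D(U)\lesssim\|V_+'\|+\|V_-'\|\lesssim\mathcal K^{1/2}$.

By \eqref{eq:stokes}, we obtain $\mathcal K\lesssim(K_f(T)+\|f\|_{L^2})\mathcal K^{1/2}$. Together with \eqref{eq:NK}, this finishes the proof.
\end{proof}

\subsection{Energy growth}\label{sec:growth}
Fix a closed rectangle $\{y_+\in I_+,\ y_-\in I_-\}\subset\Omega$, contained in $B$ when $X$ is defined by a disk. Fix also an open arc $\Gamma$ of length less than $\frac12$ with $y_+(\Gamma)\subset I_+$. Then $y_+$ is a coordinate on $\overline\Gamma$.

\begin{lemma}\label{lem:force}
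If $a\in C_c^\infty(\Gamma)$ has integral zero, then there is $f\in X$ with $\|f\|_{C^m}\le C_m\|a\|_{C^m}$ for all $m$ and $\|f\|_{L^2}\lesssim\|a\|$, such that $\Lambda_f(U)=\int aU\,d\theta$ for all $\gamma^+$-invariant $U$.
\end{lemma}

\begin{proof}
Take $f=g(y_+)\chi(y_-)$. Here $\chi\in C_c^\infty(I_-)$ has integral $1$, and $g\in C_c^\infty(y_+(\Gamma))$ is defined by $g(y_+(\theta))|y_+'(\theta)|=a(\theta)$ on $\Gamma$. Then $\int fu_+\,dy=\int aU\,d\theta$, and $\int fu_-\,dy=0$ because $\int g=0$.
\end{proof}

Our test functions have the form $U=V+V\circ\gamma^+$. For these, $U\circ\gamma^+=U$ and $U\circ\gamma^-=U\circ b$. Since $\gamma^+\circ b=b^{-1}\circ\gamma^+$, it follows that
\begin{equation}\label{eq:sym}
D(U)\lesssim\|V\circ b-V\|,\qquad\|U'\|\lesssim\|V'\| .
\end{equation}
We must make sure that the symmetrization does not make $U$ invisible to the forcing.

\begin{lemma}\label{lem:bump}
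Let $I\subset\Gamma$ be an open arc and let $0\in\mathcal J\subset\Z$. Suppose that the arcs $b^jI$, $j\in\mathcal J$, are pairwise disjoint. Then there are an arc $J\subset I$, a function $\psi\in C_c^\infty(J;[0,1])$ and $f\in X$ such that
\[
|\psi'|\lesssim|I|^{-1},\quad\dist(\supp\psi,\partial J)\ge\tfrac{|I|}{50},\quad\|f\|_{C^m}\le C_m|I|^{-m-1},\quad\|f\|_{L^2}\lesssim|I|^{-1/2},
\]
and $\Lambda_f(V+V\circ\gamma^+)\ge\frac12$ for every measurable $V:\Sone\to[0,1]$ that equals $\psi$ on $I$ and vanishes outside $\bigcup_{j\in\mathcal J}b^jJ$.
\end{lemma}

\begin{proof}
Take eight disjoint open arcs $J_i\subset I$ of length $|I|/10$. The eight sets $\gamma^+\big(\bigcup_{j\in\mathcal J}b^jJ_i\big)$ are disjoint, so one of them meets $I$ in a set of measure at most $|I|/8$. Let $J$ be the corresponding arc. Let $\psi$ be a rescaled bump function, equal to $1$ on the middle fifth of $J$ and supported in the middle three fifths.

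For $V$ as in the statement, $U=V+V\circ\gamma^+$ is at least $1$ on the middle fifth of $J$, and $\int_IU\le|I|/10+|I|/8<|I|/4$. Let $a_1,a_2\ge0$ be rescaled bump functions of integral $1$, supported in the middle fifth of $J$ and in $I$ respectively, with $a_2\le2/|I|$. Then $\int(a_1-a_2)U\ge\frac12$. Apply Lemma \ref{lem:force} to $a=a_1-a_2$.
\end{proof}

\begin{proof}[Proof of the energy bound in Theorem \ref{thm:main}(a)]
1. All periodic points of $b$ have the same minimal period $q$. If every point of $\Gamma$ is periodic, choose $I\subset\Gamma$ so short that $I,\dots,b^{q-1}I$ are disjoint, and put $\mathcal J=\{0,\dots,q-1\}$. Otherwise $\Gamma$ contains a nonperiodic point. A short arc $I\subset\Gamma$ around it has pairwise disjoint iterates, and we put $\mathcal J=\Z$.

Take $\psi$ from Lemma \ref{lem:bump}, and let $V=\sum_{j\in\mathcal J}\psi\circ b^{-j}$ and $U=V+V\circ\gamma^+$. By that lemma, $f\mapsto\Lambda_f(U)$ is a nonzero continuous functional on $X$. So the set of $f$ with $\Lambda_f(U)\ne0$ is open and dense. Fix such an $f$. In the rest of the proof, constants may depend on $I$ and $f$.

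\noindent 2. In the first case $D(U)=0$. Hence $K_f(T)\gtrsim T$, and $E_f(T)\gtrsim T^2$ for large $T$.

\noindent 3. In the second case, put $l_j=|b^jI|$ and
\[
s_0=0,\qquad s_{\pm j}=\sum_{i=1}^jl_{\pm i}^{-1}\quad(j\ge1),\qquad c_j=\max(0,1-s_j/T).
\]
Only finitely many $c_j$ are nonzero. Let $V_T=\sum_jc_j\,\psi\circ b^{-j}$. Since $l_{j+1}\asymp l_j$, we have $|c_{j+1}-c_j|\lesssim1/(Tl_j)$. Moreover $\sum_j|c_{j+1}-c_j|=2$. Using \eqref{eq:dist}, we get
\[
\|V_T\circ b-V_T\|^2\le\sum_j(c_{j+1}-c_j)^2l_j\lesssim T^{-1},\qquad\|V_T'\|^2\lesssim\sum_{c_j>0}l_j^{-1}\lesssim T .
\]
By dominated convergence, $U_T=V_T+V_T\circ\gamma^+$ tends to $U$ in $L^2$ as $T\to\infty$. So \eqref{eq:sym} gives $K_f(T)\gtrsim T^{1/2}|\Lambda_f(U_T)|\gtrsim T^{1/2}$ for large $T$. Proposition \ref{prop:red} concludes the proof.
\end{proof}

For Liouville rotation numbers we use an orbit segment that almost closes up. The closing error is spread along the segment, with most of it placed on the shortest arcs.

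\begin{proposition}\label{prop:tower}
There is $\delta_0>0$ with the following property. Let $I\subset\Gamma$ be an open arc such that $I,\dots,b^{q-1}I$ are pairwise disjoint. Suppose that $b^q$ moves the points of $I$ by at most $\delta|I|$, where $0<\delta\le\delta_0$. Put
\[
S:=\sum_{j=0}^{q-1}|b^jI|^{-1},\qquad T:=S/\delta .
\]
Then there is $f\in X$ with $\|f\|_{C^m}\le C_m|I|^{-m-1}$ for all $m$ and $E_f(T)\gtrsim T/\delta$.
\end{proposition}

\begin{proof}
Take $J,\psi,f$ from Lemma \ref{lem:bump}, with $\mathcal J=\{0,\dots,q-1\}$. If $\delta_0\le1/100$, then $b^qJ\supset\supp\psi$, so $\psi\circ b^q$ is supported in $J$. We have $|\psi\circ b^q-\psi|\lesssim\delta$, and $|(\psi\circ b^q)'|\lesssim|I|^{-1}$ by \eqref{eq:dist}. With $l_j=|b^jI|$, define
\[
c_j=\frac1S\sum_{i=0}^{j-1}\frac1{l_i},\qquad\psi_j=(1-c_j)\psi+c_j\,\psi\circ b^q,\qquad V=\sum_{j=0}^{q-1}\psi_j\circ b^{-j}.
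\]
Since $\psi_q=\psi_0\circ b^q$, we have $V\circ b-V=\sum_{j=0}^{q-1}(\psi_{j+1}-\psi_j)\circ b^{-j}$. Therefore
\[
\|V\circ b-V\|^2\lesssim\sum_{j=0}^{q-1}\frac{\delta^2}{S^2l_j^2}\,l_j=\frac{\delta^2}S,\qquad\|V'\|^2\lesssim S .
\]
By Lemma \ref{lem:bump} and \eqref{eq:sym}, $K_f(T)\gtrsim S^{1/2}/\delta=(T/\delta)^{1/2}$. On the other hand $\|f\|_{L^2}\lesssim|I|^{-1/2}\le S^{1/2}$. If $\delta_0$ is small, then $T\ge T_0$ and the term $\|f\|_{L^2}$ in Proposition \ref{prop:red} can be absorbed.
\end{proof}

\begin{proof}[Proof of the energy bound in Theorem \ref{thm:main}(b)]
The maps $f\mapsto(E_f(T)/T)^{1/2}$, $T\ge1$, are continuous seminorms on $X$. By the Banach--Steinhaus theorem, either their supremum is infinite for generic $f$, or there are $m$ and $C$ with
\[
E_f(T)\le CT\|f\|_{C^m}^2\qquad\text{for all }f\in X,\ T\ge1 .
\]
Suppose the latter holds. Apply Lemma \ref{lem:arcs} with $k=2m+4$, and then Proposition \ref{prop:tower} with $\delta=|I|^{2m+3}$. This gives $|I|^{-2m-3}\le C'|I|^{-2m-2}$ for arbitrarily short arcs $I$, which is a contradiction.
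\end{proof}

The growth in the Liouville case is generically intermittent.

\begin{proposition}\label{prop:inter}
Let $\rot$ be irrational and let $\omega(T)\to\infty$. Then $\liminf_{T\to\infty}E_f(T)/\omega(T)=0$ for generic $f\in C^\infty(\overline\Omega)$.
\end{proposition}

\begin{proof}
By \cite[Theorem A]{AvK}, every $b$-invariant distribution is a multiple of the invariant probability measure. A distribution that annihilates all smooth $\gamma^+$-invariant and $\gamma^-$-invariant functions is $b$-invariant and annihilates $1$, so it is zero. By the Hahn--Banach theorem, the sums $V_++V_-$ of such functions are dense in $C^\infty(\Sone)$.

Given $f$, choose $u_0\in C^\infty(\overline\Omega)$ with $P(\lambda)u_0=f$. We can then find $V_\pm$, with lifts $v_\pm$, and an arbitrarily small $e\in C^\infty(\overline\Omega)$ such that $u_0-v_+-v_--e\in H^1_0(\Omega)$. By \eqref{eq:inf} and Lemma \ref{lem:EN}, the forcing $f-P(\lambda)e$ has bounded energy. So forcings with bounded energy are dense. Hence, for each $n$, the open set of $f$ with $E_f(T)<\omega(T)/n$ for some $T>n$ is dense.
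\end{proof}

\subsection{Spectral estimates near $\lambda^2$}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By Fubini's theorem,
\[
\mathcal N_f(\epsilon)=\int_0^\infty\frac{2r\,\mu_f(\mathcal I_r)}{(r^2+\epsilon^2)^2}\,dr,\qquad\text{so}\qquad\limsup_{\epsilon\to0}\epsilon\,\mathcal N_f(\epsilon)\le\frac\pi2\limsup_{r\to0}\frac{\mu_f(\mathcal I_r)}r .
\]
By Lemma \ref{lem:EN}, the spectral statements in (a) and (b) follow from the energy bounds. If $\rot$ is Diophantine, the four statements in (c) hold by \eqref{eq:known}. If it is not, all four fail by (a) or (b).
\end{proof}

\subsection{Forcings of finite regularity}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
1. By \eqref{eq:chords}, we have $\Lambda_f(U)=\int(\rho_+-\rho_-)U\,d\theta$, where
\[
\rho_\pm(\theta):=J_\pm(\theta)\int_0^1f(\mathbf x_\pm(\theta,r))\,dr .
\]
Here we used that the measure $\rho_\pm d\theta$ is $\gamma^\pm$-invariant. We claim that
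\begin{equation}\label{eq:rho}
\|\rho_\pm\|_{H^s(\Sone)}\le C_s\|f\|_{H^s(\Omega)},\qquad s\ge0 .
\end{equation}
By interpolation it suffices to treat integer $s$. A derivative of $\rho_\pm$ of order at most $s$ is bounded by a sum of terms
\[
|J_\pm^{(j)}(\theta)|\int_0^1|\partial^\kappa f(\mathbf x_\pm(\theta,r))|\,dr,\qquad|\kappa|\le s-j .
\]
For $j\le1$ we use $|J_\pm^{(j)}|^2\lesssim J_\pm$, the Cauchy--Schwarz inequality and \eqref{eq:chords}. For $j\ge2$ we use $H^2(\Omega)\subset L^\infty(\Omega)$. This proves \eqref{eq:rho}.

\noindent 2. Each of the two conditions in the theorem implies that $\alpha=\rot$ is Diophantine. For the boundedness of $E_f$, this is Theorem \ref{thm:main}(c). So we may choose the parametrization so that $b(\theta)=\theta+\alpha$. Condition \eqref{eq:DCs} says that $\dist(k\alpha,\Z)\ge c|k|^{-s}$ for $k\ne0$. If it holds, then Fourier series and \eqref{eq:rho} give
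\[
|\Lambda_f(U)|\lesssim\|f\|_{H^s}\|U-\bar U\|_{H^{-s}}\lesssim\|f\|_{H^s}\|U\circ b-U\|\lesssim\|f\|_{H^s}D(U).
\]
By Proposition \ref{prop:red}, $E_f(T)\lesssim\|f\|_{H^s}^2$ for all $T$.

\noindent 3. Conversely, suppose that $E_f$ is bounded for all $f\in H^s(\Omega)$. By the uniform boundedness principle, $E_f(T)\lesssim\|f\|^2_{H^s}$. Letting $T\to\infty$ in Proposition \ref{prop:red} gives $|\Lambda_f(U)|\lesssim\|f\|_{H^s}D(U)$.

The continuous function $\gamma^+(\theta)+\theta$ is invariant under $b$, so it is constant. After a translation, $\gamma^+(\theta)=-\theta$. Fix a nonzero $\chi\in C_c^\infty(\Gamma;[0,1])$, and for $k\ge1$ take
\[
U=\cos2\pi k\theta,\qquad a=(2\pi k)^{-1}(\chi\sin2\pi k\theta)' .
\]
Then $D(U)\lesssim\dist(k\alpha,\Z)$. The forcing from Lemma \ref{lem:force} has $\|f\|_{H^s}\lesssim k^s$ and $\Lambda_f(U)=\int\chi\sin^2(2\pi k\theta)\,d\theta\gtrsim1$. Hence $k^s\dist(k\alpha,\Z)\gtrsim1$, which is \eqref{eq:DCs}.
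\end{proof}

\section{Examples}

We now prove Theorem \ref{thm:examples}. We first construct the circle map, and then a domain which has it as its chess billiard map.

\subsection{An inequality for parabolic maps}
For an orientation-preserving diffeomorphism $b$ of $\Sone$ and $T\ge1$, let
\[
\nu_b(T):=\sup\left\{\frac{\|U-\bar U\|^2}{T\|U\circ b-U\|^2+T^{-1}\|U'\|^2}:\ U\in H^1(\Sone)\text{ nonconstant}\right\}.
\]
This is finite and continuous in $T$. If $b$ is the chess billiard map of $\Omega$, then Proposition \ref{prop:red} and \eqref{eq:basic} give
\begin{equation}\label{eq:Enu}
E_f(T)\lesssim\big(1+T\nu_b(T)\big)\|f\|_{L^2}^2,\qquad T\ge T_0 .
\end{equation}
If $\tilde b$ is $C^1$-close to $b$, linear interpolation between the two maps gives $\|U\circ\tilde b-U\circ b\|\le C_b\|\tilde b-b\|_\infty\|U'\|$. Consequently,
\begin{equation}\label{eq:cont}
\nu_{\tilde b}\to\nu_b\quad\text{locally uniformly in $T$, as $\tilde b\to b$ in $C^1$.}
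\end{equation}

\begin{lemma}\label{lem:chain}
Let $U_j\in H^1(0,1)$ be indexed by a set of consecutive integers, with $U_j(1)=U_{j+1}(0)$. Put
\[
A_j=\int_0^1U_j,\qquad v_j=\|U_j-A_j\|,\qquad w_j=\|U_j'\|,\qquad d_j=\|U_{j+1}-U_j\| .
\]
There is an absolute constant $C$ such that for every index $i$,
\[
\sum_j\frac{\|U_j-A_i\|^2}{(1+|j-i|)^2}\le C\Big(\sum_jd_j(w_j+w_{j+1})+\inf_kv_k^2\Big).
\]
\end{lemma}

\begin{proof}
Let $R=\sum_jd_j(w_j+w_{j+1})$. We have $v_j\le w_j$ and $|v_{j+1}-v_j|\le d_j$. Hence $v_j^2\le v_k^2+R$ for all $j,k$. Next, $|A_{j+1}-A_j|\le d_j$. Comparing both means with $U_j(1)=U_{j+1}(0)$ gives also $|A_{j+1}-A_j|\le w_j+w_{j+1}$. So $\sum_j|A_{j+1}-A_j|^2\le R$, and the discrete Hardy inequality yields $\sum_{j\ne i}|j-i|^{-2}|A_j-A_i|^2\le4R$. Finally, $\|U_j-A_i\|^2=v_j^2+|A_j-A_i|^2$.
\end{proof}

Let $H_t$ be the time-$t$ flow of $\sin^2(\pi\tau)\partial_\tau$ on $\R$. It fixes the integers, commutes with integer translations, and satisfies $H_t(-\tau)=-H_{-t}(\tau)$.

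\begin{lemma}\label{lem:nash}
For $0<t\le1$ and $V\in H^1(0,1)$, we have $\|V-\bar V\|^2\le Ct^{-1}\|V\circ H_t-V\|\,\|V'\|$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
First let $t\in[\frac12,1]$. In the coordinate $x=-\cot(\pi\tau)/(\pi t)\in\R$, the map $H_t$ is $x\mapsto x+1$, and $d\tau/dx\asymp(1+|x|)^{-2}$. Let $U_j$ be $V$ on $\{j\le x\le j+1\}$, translated to $[0,1]$, and let $l_j=(1+|j|)^{-2}$. Then
\[
\sum_jl_jd_j^2\asymp\|V\circ H_t-V\|^2,\qquad\sum_jw_j^2/l_j\asymp\|V'\|^2 .
\]
In particular $\inf_kv_k=0$. Lemma \ref{lem:chain} with $i=0$ and the Cauchy--Schwarz inequality give the claim. For smaller $t$, apply this to $nt$ with $n=\lfloor1/t\rfloor$, and use $\|V\circ H_{nt}-V\|\le Cn\|V\circ H_t-V\|$.
\end{proof}

\subsection{Unfolding a parabolic orbit}
Let $\sigma(\theta)=-\theta$, and let $R_\alpha$ be the rotation by $\alpha$. We call $b$ \emph{standard} if it is conjugate, by a smooth orientation-preserving diffeomorphism commuting with $\sigma$, to
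\begin{equation}\label{eq:standard}
R_{p/q}\circ\exp\big(q^{-1}\kappa\sin^2(\pi q\theta)\partial_\theta\big),\qquad\kappa>0,\quad\gcd(p,q)=1 .
\end{equation}
A standard map has rotation number $p/q$, has a single periodic orbit, and satisfies $\sigma b\sigma=b^{-1}$. From now on $\Gamma:=(\frac16,\frac13)$.

\begin{proposition}\label{prop:step}
Let $b$ be standard with rotation number $p/q$. There are an open arc $I\subset\Gamma$ and a constant $C\ge1$ with the following property. For all large $Q$ with $pQ\equiv-1\pmod q$ and all small $\delta>0$, there is a standard map $\tilde b=b_{Q,\delta}$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\tilde b$ has rotation number $p/q+1/(qQ)$, with denominator $Q$, and $\tilde b\to b$ in $C^\infty$ as $(Q,\delta)\to(\infty,0)$;
\item the closed arcs $\tilde b^j\overline I$, $0\le j<Q$, are pairwise disjoint, $\tilde b^Q$ moves the points of $I$ by at most $C\delta|I|$, and $C^{-1}Q^3\le\sum_{j=0}^{Q-1}|\tilde b^jI|^{-1}\le CQ^3$;
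\item $\nu_{\tilde b}(T)\le C\big(1+\min(TQ^{-3},\delta^{-1})\big)$ for all $T\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants in this proof may depend on $b$, but not on $Q$ or $\delta$. A fixed change of coordinates only affects constants, so we work in a coordinate $\theta$ in which $b$ is given by \eqref{eq:standard}. Put $m=(pQ+1)/q$. This integer is coprime to $Q$.

\noindent 1. Let $a_\eta=\kappa(\eta+\sin^2\pi q\theta)$, where $\eta>0$ is defined by
\[
\int_0^1\frac{d\theta}{a_\eta}=\frac1{\kappa\sqrt{\eta(1+\eta)}}=Q .
\]
Then $\eta\asymp Q^{-2}$, and $\tau:=\int_0^\theta d\theta/a_\eta$ is an odd coordinate with values in $\R/Q\Z$. The map $b^0:=R_{p/q}\circ\exp(q^{-1}a_\eta\partial_\theta)$ tends to $b$ in $C^\infty$ as $Q\to\infty$. In the coordinate $\tau$, it is the translation by $pQ/q+1/q=m$.

The maxima of $a_\eta$ are at the points $z_k=(k+\frac12)Q/q$, $0\le k<q$. Let $Z$ be the set of these points and $\langle\tau\rangle:=1+\dist(\tau,Z)$. Explicit integration gives
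\begin{equation}\label{eq:weight}
\frac{d\theta}{d\tau}=a_\eta=\frac{\kappa\eta(1+\eta)}{\eta+\sin^2\big(\pi q\dist(\tau,Z)/Q\big)}\asymp\langle\tau\rangle^{-2}.
\end{equation}
On $\{\dist(\tau,Z)\le5\}$ we have $a_\eta\asymp1$. There, each derivative of $\theta(\tau)$ and of its inverse is bounded uniformly in $Q$.

\noindent 2. Fix $\chi_0\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\chi_0(\tau+j)=1$. On $\R/Q\Z$ put
\[
\chi(\tau)=\tfrac12\big(\chi_0(\tau-z_0)+\chi_0(-\tau-m-z_0)\big).
\]
Then $\chi$ is supported within distance $2$ of $Z$. It satisfies $\chi(-\tau-m)=\chi(\tau)$ and $\sum_{j=0}^{Q-1}\chi(\tau+jm)=1$. Summation by parts shows that $-\sum_{j=0}^{Q-1}(j/Q)\chi(\tau+jm)$ solves
\begin{equation}\label{eq:c}
c(\tau+m)-c(\tau)=Q^{-1}-\chi(\tau).
\end{equation}
By the symmetry of $\chi$, the odd part of this solution also solves \eqref{eq:c}. Call it $c$. At each point only a bounded number of terms of the sum are nonzero, so $c$ and each of its derivatives are bounded uniformly in $Q$. Define
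\[
\Psi(\tau):=H_{\delta c(\tau)}(\tau),\qquad G(\xi):=H_{\delta/Q}(\xi)+m,\qquad\tilde b:=\Psi^{-1}\circ G\circ\Psi .
\]
The map $\Psi$ is odd, and $\Psi-\mathrm{id}=O(\delta)$ in every $C^k$ norm. So for small $\delta$, it defines an odd coordinate $\xi=\Psi(\tau)$ with $d\theta/d\xi\asymp\langle\xi\rangle^{-2}$. In the coordinate $\xi/Q$, the map $\tilde b$ has the form \eqref{eq:standard} with parameters $(m,Q,\delta/Q)$ in place of $(p,q,\kappa)$. Thus $\tilde b$ is standard with rotation number $m/Q=p/q+1/(qQ)$.

In the coordinate $\tau$ we have $\tilde b(\tau)=\tau+m+O(\delta)$ in every $C^k$ norm. Where $\chi(\tau)=0$, equation \eqref{eq:c} gives $\Psi(\tau+m)=G(\Psi(\tau))$, that is, $\tilde b=b^0$. On $\supp\chi$, both $\tau$ and its image stay within distance $5$ of $Z$. By step 1, $\tilde b-b^0=O(\delta)$ in every $C^k$ norm in the coordinate $\theta$. This proves (i).

\noindent 3. Choose $I\subset\Gamma$ whose closure misses the periodic orbit of $b$. On $\overline I$ we have $d\xi/d\theta\asymp1$, so we can fix $I$ so short that its $\xi$-length is always at most $\frac12$. For $0\le j\le Q$, the map $G^j=H_{j\delta/Q}+jm$ differs from the translation by $jm$ by at most $\delta$, and has derivative $\asymp1$. As $j$ runs from $0$ to $Q-1$, the integer $jm$ runs through all residues modulo $Q$. Since $G^Q=H_\delta$ and $\sum_{j=0}^{Q-1}\langle j\rangle^2\asymp Q^3$, we obtain (ii).

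\noindent 4. Let $U\in H^1(\Sone)$, $\mathcal D=\|U\circ\tilde b-U\|$ and $\mathcal W=\|U'\|$. We claim that
\begin{equation}\label{eq:claim}
\|U-\bar U\|^2\lesssim\mathcal R:=\mathcal D\mathcal W+\min\big(Q^{-3}\mathcal W^2,\ \delta^{-1}\mathcal D\mathcal W\big).
\end{equation}
This implies (iii), because $T\mathcal D^2+T^{-1}\mathcal W^2\ge\max(2\mathcal D\mathcal W,T^{-1}\mathcal W^2)$.

The map $h=\tilde b^q$ satisfies $\|U\circ h-U\|\lesssim\mathcal D$. Since $qm\equiv1\pmod Q$, it is given in the coordinate $\xi$ by $h=H_{q\delta/Q}+1$. For $0\le j\le2Q$, let $U_j=U\circ h^j$ on $\{0\le\xi\le1\}$. Then
\[
U_j(1)=U_{j+1}(0),\qquad U_{j+Q}=U_j\circ H_{q\delta}.
\]
The map $h^j$ sends $[0,1]$ onto the cell $[j,j+1]$ with derivative $\asymp1$. We use the notation of Lemma \ref{lem:chain} and put $l_j=\langle j\rangle^{-2}$. Then
\[
\sum_jl_jd_j^2\lesssim\mathcal D^2,\qquad\sum_jw_j^2/l_j\lesssim\mathcal W^2,\qquad\text{hence}\qquad\sum_jd_j(w_j+w_{j+1})\lesssim\mathcal D\mathcal W .
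\]
Since $\sum_{j=0}^{Q-1}l_j^{-1}\asymp Q^3$, there is $i\in[0,Q)$ with $v_i^2\le w_i^2\lesssim Q^{-3}\mathcal W^2$. For this $i$, the Cauchy--Schwarz inequality gives
\[
\|U_i\circ H_{q\delta}-U_i\|\le\sum_{j=i}^{i+Q-1}d_j\lesssim Q^{3/2}\mathcal D .
\]
By Lemma \ref{lem:nash}, we also get $v_i^2\lesssim\delta^{-1}\mathcal D\mathcal W$. So the right-hand side in Lemma \ref{lem:chain} is $\lesssim\mathcal R$.

\noindent 5. Let $F_k$ be the union of the cells $[j,j+1]$ with $kQ/q\le j<(k+1)Q/q$, and let $j_k=\lfloor z_k\rfloor$. The sets $F_0,\dots,F_{q-1}$ cover the circle, and $l_j\asymp(1+|j-j_k|)^{-2}$ for the cells in $F_k$. Lemma \ref{lem:chain} gives
\[
\int_{F_k}|U-A_{j_k}|^2\,d\theta\lesssim\mathcal R .
\]
The cell $[j_k,j_k+1]$ has $\theta$-length $\asymp1$. For large $Q$, the map $\tilde b$ sends it into $F_{k+p}$, where indices are taken modulo $q$. Hence $|A_{j_k}-A_{j_{k+p}}|^2\lesssim\mathcal R+\mathcal D^2\lesssim\mathcal R$, since $\mathcal D\lesssim\mathcal W$. As $\gcd(p,q)=1$, all the $A_{j_k}$ agree up to $O(\mathcal R^{1/2})$. This proves \eqref{eq:claim}.
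\end{proof}

\subsection{Construction of the domains}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
1. Let $b$ be a smooth diffeomorphism with $\sigma b\sigma=b^{-1}$ that is sufficiently $C^2$-close to $R_{1/2}$. Then $\gamma^+:=\sigma$ and $\gamma^-:=\sigma b$ are orientation-reversing involutions with $\gamma^+\gamma^-=b$. The curve
\[
y_+(\theta)=\cos2\pi\theta,\qquad y_-(\theta)=\tfrac12\big(\sin2\pi\theta+\sin2\pi\gamma^-(\theta)\big)
\]
is $C^2$-close to the unit circle. So it bounds a smooth domain $\Omega$ with positive curvature, which is $\lambda$-simple. Since $y_\pm\circ\gamma^\pm=y_\pm$, the chess billiard map of $\Omega$ is $b$. The square $\{|y_+|,|y_-|\le\frac12\}$ lies in $\Omega$, so $\Gamma=(\frac16,\frac13)$ is an admissible arc in \S\ref{sec:growth}.

Let $b_0$ be the map \eqref{eq:standard} with $p/q=1/2$ and $\kappa$ small. Let $b_1$ be a nearby map given by Proposition \ref{prop:step}. Then $\nu_{b_1}<C_0$ for some $C_0\ge1$. By \eqref{eq:Enu}, the domain associated with $b_1$ proves (a).

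\noindent 2. For (b), we construct standard maps $b_n$ with rotation numbers $p_n/q_n$ and
\begin{equation}\label{eq:ind}
\nu_{b_n}(T)<C_0\Phi(T)\qquad\text{for all }T\ge1 .
\end{equation}
This holds for $n=1$. Given $b_n$, let $I_n$ and $C_n$ be the arc and the constant from Proposition \ref{prop:step}. For large admissible $Q$, choose $T_Q$ with $T_Q/\Phi(T_Q)=Q^3/(2C_n)$, and put
\[
\delta=Q^3/T_Q,\qquad\text{so that}\qquad\delta^{-1}=\Phi(T_Q)/(2C_n).
\]
As $Q\to\infty$ we have $T_Q\to\infty$ and $\delta\to0$. Let $\tilde b$ be the map associated with $b_n$, $Q$ and $\delta$.

For $T\ge T_Q$, we have $\delta^{-1}\le\Phi(T)/(2C_n)$ because $\Phi$ is nondecreasing. For $T\le T_Q$, we have $TQ^{-3}\le\Phi(T)/(2C_n)$ because $\Phi(T)/T$ is nonincreasing. So $\nu_{\tilde b}\le C_n+\Phi/2$ by (iii). This gives \eqref{eq:ind} for $\tilde b$ wherever $\Phi(T)>2C_n$. The remaining values of $T$ lie in a compact interval independent of $Q$. There, \eqref{eq:ind} holds for $\tilde b$ when $Q$ is large, by (i) and \eqref{eq:cont}.

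\noindent 3. Put $\delta_n=2C_n\delta$. By (ii), there is a $C^0$-neighborhood $\mathcal U_n$ of $\tilde b$ in which every diffeomorphism $b$ has the following properties. The arcs $b^jI_n$, $0\le j<Q$, are pairwise disjoint, the map $b^Q$ moves the points of $I_n$ by at most $\delta_n|I_n|$, and
\[
T_n:=\delta_n^{-1}\sum_{j=0}^{Q-1}|b^jI_n|^{-1}\in\big[T_Q/(4C_n^2),\ T_Q\big].
\]
On this interval $\Phi\ge\Phi(T_Q)/(4C_n^2)$ and $\Phi\le\Phi(T_Q)=4C_n^2/\delta_n$. Since $\Phi_1=o(\Phi)$, we can take $Q$ so large that, for all $b\in\mathcal U_n$,
\begin{equation}\label{eq:gain}
\delta_n\le1/n,\qquad\delta_n^{-1}\ge n|I_n|^{-n}\Phi_1(T_n).
\end{equation}
Set $b_{n+1}=\tilde b$ and $q_{n+1}=Q$.

By increasing $Q$ at each stage, we arrange that $q_{n+1}\ge2q_n^n$. We also arrange that $b_n$ converges in $C^\infty$ to a diffeomorphism $b$ which lies in every $\mathcal U_n$ and is as close to $R_{1/2}$ as step 1 requires. Then $\sigma b\sigma=b^{-1}$. By (i) and the continuity of the rotation number, the rotation number $\alpha$ of $b$ satisfies
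\[
0<\alpha-\frac{p_n}{q_n}=\sum_{k\ge n}\frac1{q_kq_{k+1}}\le\frac1{q_n^{n+1}}\qquad\text{for all }n .
\]
Hence $\alpha$ is Liouville.

\noindent 4. Let $\Omega$ be the domain associated with $b$. By \eqref{eq:cont} and \eqref{eq:ind}, we have $\nu_b\le C_0\Phi$. The upper bound in (b) follows from \eqref{eq:Enu} and the monotonicity of $E_f$.

For large $n$, Proposition \ref{prop:tower} applies to $I_n$ and $\delta_n$. Together with \eqref{eq:gain}, it gives $f_n\in C^\infty(\overline\Omega)$ with
\[
\frac{E_{f_n}(T_n)}{T_n\Phi_1(T_n)}\gtrsim n|I_n|^{-n},\qquad\|f_n\|_{C^m}^2\le C_m'|I_n|^{-2m-2}\quad\text{for all }m .
\]
So the seminorms $f\mapsto\big(E_f(T_n)/(T_n\Phi_1(T_n))\big)^{1/2}$ are not uniformly bounded by any $C^m$ norm. By the Banach--Steinhaus theorem, their supremum is infinite for generic $f$. Since $T_n\ge\delta_n^{-1}\to\infty$, this completes the proof.
\end{proof}

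\end{document}
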